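\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{\bf Remark}
\newtheorem{example}{\bf Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\SU{\mathrm{SU}}
\def\eps{\varepsilon}
\def\Vol{\operatorname{Vol}}
\def\Ric{\operatorname{Ric}}
\def\dc{d_{\mathrm{conc}}}
\renewcommand{\d}{{\mathrm d}}

\begin{document}
\title[Spectra and limits of minimal submanifolds]
{On the spectra and the concentration limits of minimal submanifolds of unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed embedded minimal submanifolds of unit spheres are
dense among all metric measure spaces in Gromov's concentration
topology, and that their Laplace spectra are dense among all
nondecreasing sequences of positive numbers.
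\end{abstract}

\maketitle

\section{Introduction}
\label{s0}

Let $\Sigma$ be a closed connected minimal submanifold of dimension~$d$
in a unit sphere, and let $0<\lambda_1\le\lambda_2\le\dotsb$ be the nonzero
eigenvalues of its Laplacian. The simplest example is the great
sphere~$S^d$. It has $\lambda_1=d$, and for large~$d$ each $1$-Lipschitz
function on it is almost constant outside a set of small measure. For a
general~$\Sigma$, minimality still restricts the intrinsic geometry. We
always have $\lambda_1\le d$ \cite{Ta}. Each gap $\lambda_{i+1}-\lambda_i$ is
bounded in terms of $d$ and the earlier eigenvalues~\cite{YY}, and the
heat kernel is controlled by that of~$S^d$~\cite{CLY}.

Which geometries actually occur is poorly understood. For $d=2$,
Bryant~\cite{Br} excluded constant negative curvature. Yau's question
\cite[Problem~101]{Ya}, whether the curvature can be negative everywhere,
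was answered only recently, in spheres of large dimension by Ancona,
Labourie, Roig Sanchis and Toulisse~\cite{ALRT} after work of
Song~\cite{So}, and in $S^4$ by Caniato~\cite{Ca}. In higher dimensions,
Zhang \cite[Theorem~C]{Z2} has found explicit examples whose first
eigenvalue is small and whose first eigenfunctions come from the base of
a fibration.

All the restrictions listed above depend on~$d$. In this article we
determine what is left of them when the dimension is free. For the
spectrum and for the distribution of Lipschitz functions, the answer is
that nothing is left.

More precisely, any numbers $0<a_1\le\dots\le a_I$ are, up to an arbitrarily
small error, the first $I$ nonzero eigenvalues of an embedded minimal
submanifold of a unit sphere (Theorem~\ref{t3}). Likewise, every metric
measure space is a limit of such submanifolds in the concentration
topology (Theorem~\ref{t4}). No rescaling is involved. The effect is
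purely metric, since all these submanifolds can be taken diffeomorphic to
compact Lie groups. Both results follow from Theorem~\ref{t2}, which
realizes any closed Riemannian manifold, up to a $C^\ell$-small change of
the metric, as the base of a minimal submanifold whose fibres have almost
constant volume and a very large spectral gap.

The construction uses the reduction of Hsiang and Lawson~\cite{HL} to a
weighted area functional. The closest earlier work that we know is
Zhang's~\cite{Z1}. He lets the exponents of a monomial weight tend to
infinity, obtains a Gaussian weight centred at a point, and transfers
nondegenerate solutions of the limit problem back to the sphere. We use
the same kind of transfer. Our weights come from non-round metrics
on~$\SU(2)$, and their limits concentrate along a prescribed real algebraic
manifold. For special intersections of diagonal quadrics, minimal
submanifolds with torus fibres were constructed by Mironov~\cite{Mi}.

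The scope of the results is limited in one important way. Our method
gives no useful bound for the dimension or the codimension, and it says
nothing on the geometries that occur for a fixed~$d$. Only the
dimension-free question is settled here.

Section~\ref{s1} recalls the classical material. In Section~\ref{s2} we
construct the weights. The main theorems are stated in Section~\ref{s3},
together with examples, and proved in Section~\ref{s4}. In
Section~\ref{s5} we show that the approximation preserves lower bounds for
the Ricci curvature.

\section{Weights, spectra and concentration}
\label{s1}

We write $\Delta=\operatorname{div}\nabla$, and $S(E)$ for the unit sphere of a
Euclidean space~$E$. Closed manifolds are assumed to be connected.

\begin{theorem}[Takahashi \cite{Ta}]
\label{tA}
An isometric immersion $u$ of a $d$-manifold into a unit sphere is minimal
if and only if $\Delta u=-d\,u$.
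\end{theorem}

Let $w$ be a smooth positive function on~$S(E)$. An immersion
$r\colon M^m\to S(E)$ is \emph{$w$-minimal} if it is a critical point of
$\int_Mw(r)\,\d\Vol_r$. This means that its mean curvature vector
$\Delta r+mr$ is the normal part of the spherical gradient $\nabla^S\log w$.
Adding the tangential part to both sides we obtain the equivalent equation
\begin{equation}
\Delta r+\d r\bigl(\nabla\log(w\circ r)\bigr)+mr=(\nabla^S\log w)(r).
\label{e1}
\end{equation}

Without the minimality condition, the beginning of the spectrum is arbitrary.

\begin{theorem}[Colin de Verdi\`ere \cite{CV}]
\label{tB}
Let $0<a_1\le\dots\le a_I$. Every closed manifold of dimension at least~$3$
has a Riemannian metric with $\lambda_i=a_i$ for $1\le i\le I$.
\end{theorem}

A \emph{metric measure space} is a complete separable metric space with a
Borel probability measure. A closed Riemannian manifold is given its
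intrinsic distance and its normalized volume. The \emph{observable
distance} $\dc(X,Y)$ is the infimum of those $\eps$ for which the two
measures have a coupling with the following property: each $1$-Lipschitz
function on either space differs from some $1$-Lipschitz function on the
other by at most~$\eps$, outside a subset of $X\times Y$ of measure at
most~$\eps$. This is a metric on the set of isomorphism classes, and it
defines the \emph{concentration topology}; see
\cite[Chap.~$3\frac12$]{Gr} and \cite[Chap.~5]{Sh}.

\begin{Remark}
\label{r1}
Suppose that a coupling gives mass at least $1-\eps>0$ to a set
$S\subset X\times Y$ such that $|d_X(x,x')-d_Y(y,y')|\le\eps$ for all
$(x,y),(x',y')\in S$. Then $\dc(X,Y)\le\eps$. Indeed, if $f$ is $1$-Lipschitz
on~$X$, then $y\mapsto\inf_{(x',y')\in S}\bigl(f(x')+d_Y(y,y')\bigr)$ is
$1$-Lipschitz on~$Y$ and is within $\eps$ of $f$ on~$S$. In particular,
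finite spaces are dense, as one sees by dividing most of~$X$ into finitely
many sets of small diameter.
\end{Remark}

\section{Weights coming from $\SU(2)$}
\label{s2}

Let $P$ be the plane $z_1+z_2+z_3=0$ in~$\R^3$, and put
$$
D_1=z_2-z_3,\qquad D_2=z_3-z_1,\qquad D_3=z_1-z_2.
$$
The map $z\mapsto(D_1,D_2,D_3)$ is an automorphism of~$P$, and
$\sum_sD_s^2=3|z|^2$.

Let $E=\bigoplus_{j\ge0}E_j$ be a finite orthogonal sum in which each
\emph{block} $E_j$ is $\R$ or~$P$, and $E_0=\R$. Fix $k\ge1$ and assign to
each planar block a \emph{class} $c(j)\in\{1,\dots,k\}$. We call a system of
quadratic forms $Q_{cs}$ on~$E$, where $1\le c\le k$ and $1\le s\le3$,
\emph{admissible} if
\begin{equation}
Q_{cs}(r)=\sum_jb_{csj}|r_j|^2+\sum_{c(j)=c}D_s(r_j)^2
\quad\text{with } b_{csj}\in\Z,
\qquad\text{and}\qquad \sum_{c,s}Q_{cs}=0.
\label{e2}
\end{equation}
Put $B=\max|b_{csj}|$. For an odd integer $p>40B$ and an integer
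$n>p+20B+1$ define
\begin{equation}
q_{cs}(r)=p|r|^2+8Q_{cs}(r),\qquad w_{p,n}=\prod_{c,s}q_{cs}^{n/2}.
\label{e3}
\end{equation}
The forms $q_{cs}$ are positive definite.

Identify $\SU(2)$ with the unit quaternions, let $e_1,e_2,e_3$ be the
imaginary units, and let $X_1,X_2,X_3$ be the corresponding left-invariant
vector fields. On $G=\SU(2)^{kn}$ we use coordinates $\theta_{ci}$, where
$1\le c\le k$ and $1\le i\le n$, the left-invariant frame $X_{cis}$, and the
dual coframe~$\xi_{cis}$. Let $Z\subset G$ be the finite central subgroup
given by $\theta_{ci}=\epsilon_c\in\{\pm1\}$ with $\prod_c\epsilon_c=1$, and
set $F=G/Z$.

\begin{Theorem}
\label{t1}
Let $r\colon M\to S(E)$ be a $w_{p,n}$-minimal embedding of a closed manifold
with $r_0>0$, and let $g'$ be the induced metric. Then $M\times F$ has a
minimal embedding into a unit sphere with induced metric
\begin{equation}
g'+\gamma_x,\qquad
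\gamma_x=\frac1n\sum_{c,s}q_{cs}(r(x))\sum_{i=1}^n\xi_{cis}^2.
\label{e4}
\end{equation}
\end{Theorem}

\begin{proof}
Consider a smooth family $\psi(\theta)$, $\theta\in\SU(2)$, of linear isometric
maps of $\R$ or~$P$ into a Euclidean space. We call it \emph{elementary} if
\begin{equation}
\psi^*X_s\psi=0,\qquad
\langle X_s\psi\,z,X_t\psi\,z\rangle=0\quad(s\ne t),\qquad
X_s^2\psi=-\psi A_s
\label{e5}
\end{equation}
for constant symmetric operators~$A_s$. Differentiating the first identity
gives $|X_s\psi\,z|^2=\langle A_sz,z\rangle$. These three quadratic forms are
the \emph{type} of~$\psi$.

We need three kinds of elementary maps. The unit vector
$\sigma(\theta)=\theta$ has $X_s\sigma=\theta e_s$, so it is elementary of type
$(1,1,1)$. The orthonormal vectors $\nu_t=\theta e_t\theta^{-1}$ satisfy
$$
X_1\nu_1=0,\qquad X_1\nu_2=2\nu_3,\qquad X_1\nu_3=-2\nu_2
$$
and the cyclic permutations of these relations. Hence they are elementary
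of types $(0,4,4)$, $(4,0,4)$, $(4,4,0)$. Finally, for $z\in P$ let
$\tau z=\sum_tz_t\,\nu_t\otimes\nu_t$. Then
$$
X_1\tau\,z=2D_1(\nu_2\otimes\nu_3+\nu_3\otimes\nu_2),\qquad
X_1^2\tau\,z=-8D_1(\nu_2\otimes\nu_2-\nu_3\otimes\nu_3),
$$
and cyclically. Thus $\tau$ is elementary of type $(8D_1^2,8D_2^2,8D_3^2)$.

For each block~$j$ and each class~$c$ we make a list of elementary maps. It
contains
$$
p-16B+8\sum_sb_{csj}\ \text{ copies of }\sigma,\qquad
2(B-b_{ctj})\ \text{ copies of }\nu_t\quad(t=1,2,3),
$$
and also one copy of~$\tau$ if $E_j$ is planar with $c(j)=c$. The number of
copies of~$\sigma$ is odd and positive. The length of the list is at most
$p+20B+1<n$. The $s$th entries of the types of its $\sigma$'s and $\nu_t$'s
add up to $p+8b_{csj}$.

A \emph{placement} for the block~$j$ is a choice, for each~$c$, of an
injection of the corresponding list into $\{1,\dots,n\}$. Given a placement,
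evaluate each listed map at the variable $\theta_{ci}$ assigned to it and
take the tensor product of all the results. This is an isometric map
defined on~$E_j$. Let $\Phi_j(\theta)$ be the map that has these tensor
products as its components, divided by the square root of the number of
placements. Put $\Phi=\bigoplus_j\Phi_j$.

Different factors of one tensor product depend on different variables.
Moreover, a given member of a list receives a given index~$i$ in the
proportion $1/n$ of all placements. Therefore \eqref{e5} implies, for
distinct members $X,Y$ of the frame,
\begin{gather*}
\Phi^*\Phi=\operatorname{Id},\qquad \Phi^*X\Phi=0,\qquad
\langle X\Phi\,r,Y\Phi\,r\rangle=0,
\\
|X_{cis}\Phi\,r|^2=\frac{q_{cs}(r)}n,\qquad
\sum_iX_{cis}^2\Phi=-\Phi A_{cs},
\end{gather*}
where $A_{cs}$ is the symmetric operator of the form~$q_{cs}$.

It follows that $u(x,\theta)=\Phi(\theta)r(x)$ immerses $M\times G$ into a
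unit sphere and induces the metric~\eqref{e4}. Write $w=w_{p,n}$. The volume
element is a constant multiple of $w(r)\,\d\Vol_{g'}\,\d\theta$, and the frame
preserves the Haar measure~$\d\theta$. Hence
$$
\Delta u=\Phi\biggl(\Delta r+\d r\bigl(\nabla\log(w\circ r)\bigr)
-n\sum_{c,s}\frac{A_{cs}r}{q_{cs}(r)}\biggr).
$$
On the other hand, $\nabla^S\log w=n\sum_{c,s}A_{cs}r/q_{cs}(r)-3knr$.
By~\eqref{e1} we get $\Delta u=-(m+3kn)u$, where $m=\dim M$. So $u$ is minimal
by Theorem~\ref{tA}.

The maps $\nu_t$ and $\tau$ are even, and each list has an odd number
of~$\sigma$'s. Thus $u$ descends to $M\times F$. Suppose that
$u(x,\theta)=u(x',\theta')$. Since $r_0>0$, we have
$\Phi_0(\theta)=\Phi_0(\theta')$. Equal tensor products of unit vectors have
equal factors up to sign. Hence $\theta'_{ci}=\epsilon_{ci}\theta_{ci}$, and for
each placement the product of the signs at the places of the $\sigma$'s
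is~$1$. Moving one $\sigma$ to an unused index shows that $\epsilon_{ci}$ does
not depend on~$i$. It follows that $\theta'\in\theta Z$, and then
$r(x)=r(x')$. So $u$ embeds $M\times F$.
\end{proof}

The weights \eqref{e3} form a countable family, but their limits contain a
continuous parameter. Fix a real number $h>0$, take
$n=\lfloor p^2/h\rfloor$, and let $p\to\infty$ through odd integers. On~$S(E)$
we have
\begin{equation}
\log\frac{w_{p,n}}{p^{3kn/2}}
=\frac n2\sum_{c,s}\log\Bigl(1+\frac{8Q_{cs}}p\Bigr)
\longrightarrow-\frac Vh,
\qquad V=16\sum_{c,s}Q_{cs}^2,
\label{e6}
\end{equation}
in the $C^\infty$ topology, because the linear terms cancel by~\eqref{e2}.

\begin{Remark}
\label{r2}
Without planar blocks, $V$ would be a convex function of the
variables~$r_j^2$, and its zero set would be the preimage of a convex
polytope. The map~$\tau$ removes this limitation, since its three
operators~$A_s$ do not commute.
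\end{Remark}

\section{Universality results}
\label{s3}

\begin{Theorem}
\label{t2}
Let $(M,g)$ be a closed Riemannian manifold of positive dimension, let
$\ell\ge2$ be an integer, and let $\eps>0$. There exist a compact connected
Lie group~$F$ and a minimal embedding of $M\times F$ into a unit sphere with
induced metric $g'+\gamma_x$, where $g'$ is a metric on~$M$ and the
$\gamma_x$, $x\in M$, are left-invariant metrics on~$F$, such that
\begin{enumerate}
\item[(i)] $\|g'-g\|_{C^\ell}<\eps$;
\item[(ii)] $\Vol(F,\gamma_x)<(1+\eps)\Vol(F,\gamma_y)$ for all $x,y\in M$;
\item[(iii)] $\lambda_1(F,\gamma_x)>1/\eps$ for all $x\in M$.
\end{enumerate}
\end{Theorem}

Property (iii) makes the fibres invisible to low eigenfunctions and to
Lipschitz functions, while (i) and (ii) identify what remains.

\begin{Theorem}
\label{t3}
Let $0<a_1\le\dots\le a_I$ and $\eps>0$. There is a closed embedded minimal
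submanifold $\Sigma$ of a unit sphere, diffeomorphic to a compact Lie group,
such that $|\lambda_i(\Sigma)-a_i|<\eps$ for $1\le i\le I$.
\end{Theorem}

\begin{Theorem}
\label{t4}
Let $X$ be a metric measure space and $\eps>0$. There is a closed embedded
minimal submanifold $\Sigma$ of a unit sphere, diffeomorphic to a compact Lie
group, such that $\dc(\Sigma,X)<\eps$.
\end{Theorem}

\begin{Remark}
\label{r3}
Theorem~\ref{t3} cannot hold with $\dim\Sigma$ bounded independently of the
data, because $\lambda_1(\Sigma)\le\dim\Sigma$ by Theorem~\ref{tA}.
\end{Remark}

Before turning to the proofs we look at two special cases.

\begin{example}
Take $E=\R$, $k=1$, $Q_{1s}=0$, and let $M$ be a point. Theorem~\ref{t1}
gives a minimal embedding of the product of $n$ round three-spheres of
radius $\sqrt{p/n}$. Its first eigenvalue is $3n/p$, which is large when $n$
is of order~$p^2$. The fibres in Theorem~\ref{t2} are locally small
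perturbations of such products.
\end{example}

\begin{example}
Let $X$ consist of two points at distance~$\delta$, with masses $\alpha$ and
$1-\alpha$. Theorem~\ref{t4} gives minimal submanifolds on which every
$1$-Lipschitz function is close in measure to one with at most two values.
These values are taken with probabilities $\alpha$ and $1-\alpha$, and their
difference can be any number in $[-\delta,\delta]$. Here $\delta$ may be far
smaller than the radius of the ambient sphere.
\end{example}

\section{Proof of the universality theorems}
\label{s4}

\noindent{\bf Notation.}
We say that a set of functions \emph{cuts out} a submanifold if the
functions vanish on it and, at each of its points, the common kernel of
their differentials is the tangent space. Zeros elsewhere are allowed. The
norm of the Sobolev space $H^t$ is written $\|\cdot\|_t$.
\medskip

We begin with the algebraic part. The first step of the next proof is
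Nash's approximation argument~\cite{N1}. The reduction to elementary
equations is the usual device in universality theorems such as~\cite{Mn}.

\begin{Lemma}
\label{l1}
Let $(M,g)$, $\ell$ and $\eps$ be as in Theorem~\textup{\ref{t2}}. There exist
an admissible system on some space~$E$ and an embedding $r\colon M\to S(E)$
with $r_0>0$, such that the $Q_{cs}$ cut out $r(M)$ in~$S(E)$ and the induced
metric is within~$\eps$ of~$g$ in~$C^\ell$.
\end{Lemma}

\begin{proof}
By Nash's theorem~\cite{N2}, $(M,g)$ embeds isometrically into an arbitrarily
small ball of some Euclidean space. A small Euclidean ball is isometric to a
piece of a flat product of circles in a unit sphere. So there is an isometric
embedding $\phi\colon M\to S(\R^a)$ whose coordinates are all positive. Let
$N\subset\R^a$ be the image of the embedding $(\phi_1^2,\dots,\phi_a^2)$.

On a compact tubular neighbourhood of~$N$, let $\pi$ be the nearest point map,
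let $v(y)=y-\pi(y)$, and let $W(y)$ be the orthogonal projection onto the
normal space at~$\pi(y)$. Approximate $v$ and $W$ in $C^{\ell+1}$ by polynomial
maps $\tilde v$ and $\tilde W$ with rational coefficients, where $\tilde W$ is
symmetric. Let $\Pi(y)$ be the spectral projection of $\tilde W(y)$ for its
eigenvalues near~$1$. Since $W$ is injective on the image of~$\Pi$, the
equation $\Pi\tilde v=0$ is equivalent to $W\Pi\tilde v=0$. On each normal disc
the map $W\Pi\tilde v$ is close to the identity. Hence it cuts out a smooth
graph $\tilde N$ over~$N$, which is as small in $C^{\ell+1}$ as we please.

Introduce a symmetric matrix variable~$S$. We claim that the rational
polynomial equations
\begin{equation}
S^2=S,\qquad S\tilde W(y)=\tilde W(y)S,\qquad S\tilde v(y)=0
\label{e7}
\end{equation}
cut out $\{(y,\Pi(y)):y\in\tilde N\}$. Let $(\dot y,\dot S)$ solve the
linearized equations, and put $J=\dot S-\d\Pi(\dot y)$. The first two equations
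hold on the whole graph of~$\Pi$, so $\Pi J+J\Pi=J$ and $J\tilde W=\tilde WJ$.
The second relation makes $J$ commute with~$\Pi$, and the first then gives
$J=0$. The last equation now reads $\d(\Pi\tilde v)(\dot y)=0$, so $\dot y$ is
tangent to~$\tilde N$. This proves the claim.

Next we adjoin new variables one at a time, each being a rational affine
function of the earlier ones or the square of an earlier one. Since
$4xy=(x+y)^2-(x-y)^2$, after finitely many steps the equations~\eqref{e7} can
be rewritten as affine ones. We obtain an embedding
$(u_1,\dots,u_L)\colon M\to\R^L$ whose image is cut out by rational affine
equations and by equations of the form $u_\beta=u_\alpha^2$. For $j\le a$ the
function $u_j$ is close to~$\phi_j^2$, and in particular positive.

Choose an integer $R>\max|u_i|$ and a small rational $\delta>0$. Define a map
$\rho\colon M\to E$ with scalar components
$$
r_0=\delta,\qquad r_i=\delta\sqrt{u_i+R}\quad(1\le i\le L),\qquad
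r_{L+j}=\sqrt{u_j}\quad(1\le j\le a),
$$
and with one planar component for each equation $u_\beta=u_\alpha^2$, given by
$$
(D_1,D_2,D_3)=\delta\,(1,\,u_\alpha,\,-1-u_\alpha).
$$
The quadratic form $U_i=r_i^2-Rr_0^2$ equals $\delta^2u_i$ on $\rho(M)$. For each
planar block we take the class
\begin{equation}
D_1^2-r_0^2,\qquad D_2^2-U_\beta,\qquad D_3^2-r_0^2-2U_\alpha-U_\beta.
\label{e8}
\end{equation}
We also take the forms
\begin{equation}
\delta^2r_{L+j}^2-U_j\quad(1\le j\le a),\qquad c_0r_0^2+\sum_ic_iU_i,
\label{e9}
\end{equation}
the latter for each affine equation $c_0+\sum_ic_iu_i=0$. We clear
denominators in~\eqref{e9} and complete each form to a class by two zeros. The
last class consists of minus the sum of all previous forms, and two zeros.
As $\sum_sD_s^2=3|z|^2$, the resulting system is admissible. It vanishes
on~$\rho(M)$.

Consider a vector with $\dot r_0=0$, based at a point of~$\rho(M)$, which is
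killed by all the $\d Q_{cs}$. Put $\dot u_i=2r_i\dot r_i/\delta^2$.
By~\eqref{e9}, $\dot u$ satisfies the linearized affine equations and
determines the~$\dot r_{L+j}$. The first form in~\eqref{e8} gives $\dot D_1=0$,
hence $\dot D_3=-\dot D_2$. The difference of the other two gives
$\dot D_2=\delta\dot u_\alpha$, and the second then gives
$\dot u_\beta=2u_\alpha\dot u_\alpha$. Thus $\dot u$ comes from a tangent vector
of~$M$, and our vector is its image under~$\d\rho$.

So the $Q_{cs}$ cut out $\rho(M)$ in the hyperplane $r_0=\delta$. By homogeneity
they cut out the image of the embedding $r=\rho/|\rho|$ in~$S(E)$. As
$\delta\to0$, the map $r$ converges smoothly to the normalization of
$(\sqrt{u_1},\dots,\sqrt{u_a})$, which is $C^{\ell+1}$-close to~$\phi$. This gives
the assertion on the metric.
\end{proof}

The weight $e^{-V/h}$ has a sharp \emph{maximum} along $r(M)$. For this
reason the second variation has many negative eigenvalues, and it can
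degenerate for arbitrarily small~$h$. We handle this by the method of
Malchiodi and Montenegro~\cite{MM} (see also~\cite{MMP}). We build an
approximate solution of high order and then select values of~$h$ for which
there is a polynomial spectral gap.

\begin{Lemma}
\label{l2}
Let $M\subset S(E)$ be a closed submanifold of dimension $m\ge1$, and fix
$\ell\ge2$. Let $V\ge0$ be a smooth function that vanishes on~$M$ and has
positive definite Hessian~$A$ on the normal bundle. There exist a sequence of
numbers $h\to0^+$ and smooth normal fields~$\zeta_h$, bounded in $C^{\ell+1}$,
with the following properties.
\begin{enumerate}
\item[(a)] The graph of $h\zeta_h$ is $e^{-V/h}$-minimal.
\item[(b)] If $h$ is fixed and $\log w_i\to-V/h$ in $C^\infty$, then for
large~$i$ there are smooth $w_i$-minimal graphs that converge to the graph of
$h\zeta_h$ in~$C^{\ell+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
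Fix an even integer $t_0>m/2+\ell+2$, put $\beta=(t_0+m)/2+2$, and fix an integer
$T>2\beta$. Constants below may depend on these choices but not on~$h$.

The graph $x\mapsto\exp_xv(x)$ of a small normal field has volume element
$J(x,v,\nabla v)\,\d\Vol_M$ for a smooth function $J(x,v,\omega)$. Since
$J(x,0,\omega)=\det(1+\omega^*\omega)^{1/2}$, at $(x,0,0)$ we have $J=1$,
$J_\omega=0$ and $J_{\omega\omega}=\operatorname{Id}$. The $L^2$-gradient of
$\mathcal E_h(v)=\int_Me^{-V(x,v)/h}J$ is
$$
\nabla^*\bigl(e^{-V/h}J_\omega\bigr)+e^{-V/h}\bigl(J_v-h^{-1}V_vJ\bigr).
$$
Denote its value at $v=h\zeta$ by $\mathcal G(h,\zeta)$. The functions
$h^{-2}V(x,h\zeta)$ and $h^{-1}V_v(x,h\zeta)$ extend smoothly to $h=0$. Hence
$\mathcal G$ is a quasilinear second order operator whose coefficients are
smooth up to $h=0$, and
$$
\mathcal G(0,\zeta)=J_v(x,0,0)-A\zeta.
$$
Substitute $\zeta^h=\sum_{i<T}h^i\zeta^{(i)}$. For $i<T$, the coefficient of $h^i$
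in $\mathcal G(h,\zeta^h)$ is $-A\zeta^{(i)}$ plus an expression in the earlier
coefficients. As $A$ is invertible, we can choose smooth $\zeta^{(i)}$ so that
\begin{equation}
\|\mathcal G(h,\zeta^h)\|_{t_0}\le Ch^T.
\label{e10}
\end{equation}

Put $\kappa=1/h$. The second variation of $\mathcal E_h$ at $h\zeta^h$ has the form
$$
\mathcal Q_\kappa(\varphi)=\int_M\bigl(a_h(\nabla\varphi,\nabla\varphi)
+b_h(\nabla\varphi,\varphi)+c_h(\varphi,\varphi)
-\kappa\langle A\varphi,\varphi\rangle\bigr),
$$
where $a_0=\operatorname{Id}$ and $a_h,b_h,c_h$ are smooth up to $h=0$. Indeed,
along $h\zeta^h$ the quantities $e^{-V/h}$, $h^{-1}V_v$ and
$h^{-1}(e^{-V/h}JV_{vv}-A)$ are smooth up to $h=0$. For large~$\kappa$ it follows that
\begin{equation}
\|\varphi\|_1^2\le4\mathcal Q_\kappa(\varphi)+C\kappa\|\varphi\|_0^2.
\label{e11}
\end{equation}
Let $\alpha>0$ be a lower bound for~$A$, and let $0\le\delta\le1$. Replacing
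$\kappa$ by $\kappa+\delta$ changes $h$ by at most $\delta\kappa^{-2}$.
Using~\eqref{e11}, we find for large~$\kappa$ that
\begin{align*}
\mathcal Q_{\kappa+\delta}(\varphi)
&\le\mathcal Q_\kappa(\varphi)+C\delta\kappa^{-2}\|\varphi\|_1^2
-\alpha\delta\|\varphi\|_0^2
\\
&\le(1+4C\delta\kappa^{-2})\mathcal Q_\kappa(\varphi)
-\tfrac12\alpha\delta\|\varphi\|_0^2.
\end{align*}
By the min--max principle the eigenvalues $\mu_1\le\mu_2\le\dotsb$ of these forms satisfy
$$
\mu_i(\kappa+\delta)\le(1+4C\delta\kappa^{-2})\mu_i(\kappa)-\tfrac12\alpha\delta.
$$
Consequently, for large~$K$ and $0<\eta\le1$, the set of $\kappa\in[K,K+1]$ with
$|\mu_i(\kappa)|\le\eta$ has diameter at most $8\eta/\alpha$. By~\eqref{e11} and
Weyl's law for $\nabla^*\nabla$, this set is empty unless $i\le CK^{m/2}$. If
$\eta$ is a small constant times $K^{-m/2}$, these sets cannot cover $[K,K+1]$.
For each large integer~$K$ we choose $\kappa$ outside them. This defines our
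sequence of values of~$h$.

The linearization $L_h$ of $\mathcal G(h,\cdot)$ at $\zeta^h$ is the self-adjoint
operator of the form $h\mathcal Q_\kappa$. For the chosen~$h$ it is therefore
invertible, and $\|\varphi\|_0\le Ch^{-1-m/2}\|L_h\varphi\|_0$. The operator
$h^{-1}(L_h+A)$ is elliptic, with coefficients smooth up to $h=0$, so
$$
\|\varphi\|_{t+2}\le Ch^{-1}\bigl(\|L_h\varphi\|_t+\|\varphi\|_t\bigr).
$$
Applying this for $t=0,2,\dots,t_0$ we obtain
\begin{equation}
\|\varphi\|_{t_0+2}\le Ch^{-\beta}\|L_h\varphi\|_{t_0}.
\label{e12}
\end{equation}

Since $t_0>m/2$, the map $\mathcal G(h,\cdot)\colon H^{t_0+2}\to H^{t_0}$ is smooth
on the unit ball about~$\zeta^h$, and its second derivative there is bounded
independently of~$h$. By \eqref{e10} and \eqref{e12}, the map
$\varphi\mapsto\varphi-L_h^{-1}\mathcal G(h,\zeta^h+\varphi)$ preserves a ball of
radius $O(h^{T-\beta})$ about~$0$ and has Lipschitz constant
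$O(h^{T-2\beta})=o(1)$ on it. Its fixed point gives a zero
$\zeta_h=\zeta^h+\varphi$ of $\mathcal G(h,\cdot)$. These zeros are bounded in
$C^{\ell+1}$ by the Sobolev theorem and smooth by elliptic regularity. This
proves~(a).

The derivative of $\mathcal G(h,\cdot)$ at $\zeta_h$ differs from $L_h$ by
$O(h^{T-\beta})=o(h^\beta)$, so it is invertible too. In the situation of~(b), the
Euler--Lagrange operators of the~$w_i$ converge to that of $e^{-V/h}$ in the
$C^1$ topology of maps $H^{t_0+2}\to H^{t_0}$ near the solution. The inverse
function theorem and elliptic regularity give~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
Apply Lemma~\ref{l1} with $\eps/2$ and identify $M$ with its image. Since the
$Q_{cs}$ cut out~$M$, the function $V$ in~\eqref{e6} satisfies the hypotheses of
Lemma~\ref{l2}. On the graph of $h\zeta_h$ we have $V/h=O(h)$. Fix $h$ in the
sequence so small that this graph is embedded, lies in $\{r_0>0\}$, and has a
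metric satisfying~(i), and that the oscillation of $V/h$ on it is less than
$\log(1+\eps)$.

Now let $p$ be large and odd, and put $n=\lfloor p^2/h\rfloor$. By~\eqref{e6} and
Lemma~\ref{l2}(b), there are $w_{p,n}$-minimal embeddings $r$ that converge to
this graph in $C^{\ell+1}$ as $p\to\infty$. We apply Theorem~\ref{t1} to them.
Property~(i) holds for large~$p$. So does~(ii), because $\Vol(F,\gamma_x)$ is
proportional to $w_{p,n}(r(x))$.

For large~$p$ we have $q_{cs}\le2p$ on~$S(E)$. Then $\gamma_x$ is at most $2p/n$
times the product of the unit round metrics, whose first eigenvalue on~$G$
is~$3$. Both metrics have the Haar measure as their normalized volume. Hence
$\lambda_1(F,\gamma_x)\ge3n/(2p)$, which tends to infinity with~$p$. This
proves~(iii).
\end{proof}

\begin{Lemma}
\label{l3}
Let $\Sigma_\eps=M\times F$ be given by Theorem~\textup{\ref{t2}}. As $\eps\to0$, we have
$\lambda_i(\Sigma_\eps)\to\lambda_i(M,g)$ for every~$i$, and
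$\dc(\Sigma_\eps,(M,g))\to0$.
\end{Lemma}

\begin{proof}
Let $M_\eps$ be $(M,g')$ with the probability measure proportional to
$\Vol(F,\gamma_x)\,\d\Vol_{g'}$. The normalized volume of $\Sigma_\eps$ is the product
of this measure and the Haar measure. For a function~$f$ on~$\Sigma_\eps$, let
$\bar f(x)$ be its mean over the fibre at~$x$. The decomposition
$f=\bar f+(f-\bar f)$ is orthogonal in~$L^2$. It is also orthogonal for the
Dirichlet form, since averaging commutes with differentiation along~$M$.
By~(iii),
\begin{equation}
\int(f-\bar f)^2\le\eps\int|\nabla^Ff|^2,
\label{e13}
\end{equation}
where $\nabla^F$ is the gradient along the fibres. Thus the eigenvalues of
$\Sigma_\eps$ below $1/\eps$ are exactly those of the Dirichlet form of~$M_\eps$ in
that range. By (i), (ii) and the min--max principle, the eigenvalues
of~$M_\eps$ converge to those of $(M,g)$.

A $1$-Lipschitz function on $M_\eps$ pulls back to one on~$\Sigma_\eps$. Conversely,
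let $f$ be $1$-Lipschitz on~$\Sigma_\eps$. Each slice $M\times\{\theta\}$ has induced
metric~$g'$, so $\bar f$ is $1$-Lipschitz on~$M_\eps$. By~\eqref{e13} and
Chebyshev's inequality, $|f-\bar f|\le\eps^{1/3}$ outside a set of measure at
most~$\eps^{1/3}$. Hence $\dc(\Sigma_\eps,M_\eps)\le\eps^{1/3}$. Finally,
$\dc(M_\eps,(M,g))\to0$ by (i), (ii) and Remark~\ref{r1}, applied to a coupling
that puts almost all of its mass on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{t3}} and~\textup{\ref{t4}}]
We take $M=S^3$, so that $M\times F$ is a compact Lie group. Theorem~\ref{t3}
follows from Theorem~\ref{tB} and Lemma~\ref{l3}.

For Theorem~\ref{t4}, by Remark~\ref{r1} and Lemma~\ref{l3} it is enough to
approximate a finite space by Riemannian three-spheres. (For the distances
alone, compare~\cite{FO}.) Let the space have $I$ points, distances $d_{ij}$ and
masses $m_i>0$. Give $\R^I$ the maximum norm and put
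$K_i=(d_{i1},\dots,d_{iI})$, so that $\|K_i-K_j\|=d_{ij}$.

In the round sphere $(S^3,g_0)$ embed the complete graph with vertices
$y_1,\dots,y_I$, using smooth arcs that are radial near their ends. Choose a
smooth map $f\colon S^3\to\R^I$ that equals $K_i$ near~$y_i$ and equals
$K_i+t_{ij}(K_j-K_i)$ near the arc $y_iy_j$. Here $t_{ij}$ is a smooth function
that goes monotonically from $0$ to~$1$ along the arc. On a neighbourhood~$U$ of
the graph, $\|\d f\|^2$ is a smooth quadratic form. Let $\chi\colon S^3\to[0,1]$ be
a smooth function supported in~$U$ and equal to~$1$ near the graph. Choose $C$
with $\|\d f\|^2\le Cg_0$, and for small $\eta>0$ set
$$
g=\chi\|\d f\|^2+\bigl(C(1-\chi)+\eta^2\bigr)g_0.
$$
Then $f$ is $1$-Lipschitz for~$g$, and the arc $y_iy_j$ has length
$d_{ij}+O(\eta)$. So the distance from $y_i$ to $y_j$ is $d_{ij}+O(\eta)$.

On small disjoint balls $B_i$ about the~$y_i$, of radius $O(\eta)$, the metric has
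the form $\d\rho^2+\psi_i(\rho)^2g_{S^2}$. Increase $\psi_i$ on an interior interval.
The map $f$ remains $1$-Lipschitz, and radial lengths do not change. In this way
we make $\Vol(B_i)=\Lambda m_i$ for any large~$\Lambda$, while the complement of the
balls is unchanged. Couple $B_i$ with the $i$th point. Remark~\ref{r1} shows that
the observable distance is small once $\eta$ is small and $\Lambda$ is large.
\end{proof}

\section{Lower bounds for the Ricci curvature}
\label{s5}

One might expect minimality to impose dimension-free restrictions when it is
combined with a curvature bound. The same construction shows that this does not
happen for strict lower bounds on the Ricci curvature.

\begin{Theorem}
\label{t5}
If $\Ric_g>Kg$ for some $K\in\R$, then the minimal submanifold in
Theorem~\textup{\ref{t2}} can be chosen with Ricci curvature greater than~$K$.
\end{Theorem}

\begin{proof}
Write \eqref{e4} as $g'+\sum_\alpha e^{2f_\alpha}\xi_\alpha^2$, where $\alpha=(c,i,s)$
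and $f_\alpha=\frac12\log(q_{cs}/n)$. Here and below, functions on $S(E)$ are pulled
back to~$M$ by~$r$. Up to a constant, $\sum_\alpha f_\alpha=\log w_{p,n}$.

Conjugation of one variable $\theta_{ci}$ by~$e_s$ is an isometry. It fixes
$M\times\{1\}$ pointwise and reverses $X_{cit}$ for $t\ne s$. Together with left
invariance, this shows that each $X_\alpha$ is an eigenvector of the Ricci tensor.
The formulas for Riemannian submersions \cite[Chap.~9]{Be} give its eigenvalue as
$$
\Ric_{\gamma_x}(e^{-f_\alpha}X_\alpha,e^{-f_\alpha}X_\alpha)
-\Delta f_\alpha-\langle\nabla f_\alpha,\nabla\log w_{p,n}\rangle,
$$
and the horizontal part of the Ricci tensor as
$$
\Ric_{g'}-\nabla^2\log w_{p,n}-\sum_\alpha\d f_\alpha^2.
$$

Fix $h$ and let $p\to\infty$. The metric on each factor $\SU(2)$ is $p/n$ times a
metric that tends to the unit round one. The derivatives of the $f_\alpha$ up to
order two tend to zero, and $\nabla\log w_{p,n}$ stays bounded. Hence the vertical
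eigenvalues tend to~$+\infty$. The horizontal part tends to
$$
\Ric_{g'}+h^{-1}\nabla^2V-16h^{-1}\sum_{c,s}(\d Q_{cs})^2,
$$
computed on the graph of~$h\zeta_h$. On this graph $Q_{cs}=O(h)$ in~$C^2$, so the
last two terms are~$O(h)$. Since $g'$ is as close to $g$ in $C^2$ as we wish, the
theorem follows.
\end{proof}

By Lemma~\ref{l3}, the minimal submanifolds of unit spheres with $\Ric>K$ thus
have the same closure, for spectra and in the concentration topology, as all
closed manifolds with $\Ric>K$. In every argument above the fibre absorbs the
mean curvature of the base. Which metrics on $M$ can be approximated, up to
scale, by minimal immersions of $M$ itself?

\end{document}
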